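\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\G}{\mathbb G}
\newcommand{\K}{\mathbb K}
\newcommand{\D}{\mathbb D}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title[Good measures in non-smooth domains]{Good measures and removable sets for semilinear equations with absorption in non-smooth domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf ABSTRACT.} Ancona and Marcus described the moderate solutions of $\Delta u=g(x,u)$ in a Lipschitz domain by means of a natural capacity. We study how far this description extends. In a bounded uniform domain, for any continuous nondecreasing $g(u)$ with $g(0)=0$, a measure is the trace of a solution exactly when it is an increasing limit of admissible measures. No convexity, Keller--Osserman or $\Delta_2$ condition is needed, and large classes of space dependent terms are also covered. For simply connected plane domains we find a necessary and sufficient condition on a convex $g$ for the capacity criterion to hold; for $g=u^q$, $q>1$, it is $q>3$. Finally, for every superlinear $g$ and in every dimension $N\ge2$, the criterion fails in some bounded domain.

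\section{Introduction}

This paper deals with the nonnegative solutions, in the sense of distributions, of
\begin{equation}\label{eq}
-\Delta u+g(x,u)=0
\end{equation}
in a bounded domain $\Omega\subset\mathbb R^N$, $N\ge2$. Such solutions are subharmonic and continuous. We write $g\circ u$ for $g(\cdot,u(\cdot))$, $\delta$ for the distance to $\partial\Omega$ and $\G$ for the Green function of $\Omega$. We fix $x_0\in\Omega$ and put $\psi=1\wedge\G(x_0,\cdot)$.

\subsection{Assumptions} Throughout the paper,
\begin{equation}\label{basic}
g\in C(\Omega\times[0,\infty)),\qquad g(x,0)=0,\qquad g(x,\cdot)\text{ is nondecreasing.}
\end{equation}

The domain $\Omega$ is \emph{uniform} if any $x,y\in\Omega$ are joined by a curve of length at most $C|x-y|$ on which $C\delta(z)$ exceeds the length from $z$ to the nearer endpoint. For $\xi\in\partial\Omega$ and $0<r<\operatorname{diam}\Omega$ we can then fix a point $A(\xi,r)\in\Omega\cap B(\xi,r)$ with $\delta(A(\xi,r))\ge cr$. If such points also exist outside $\overline\Omega$, the domain is NTA. Lipschitz domains are NTA.

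When $g$ is independent of $x$, our first theorem requires only \eqref{basic}. Otherwise we use one of two sets of hypotheses. The first is a Harnack condition together with a Carleson condition:
\begin{gather}
g(y,t)\le C_1\,g(x,t)\qquad\text{if }|y-x|\le\delta(x)/2,\label{H}\\
\int_{\Omega\cap B(\xi,r)}g(x,t\psi(x))\,\psi(x)\,dx\le C_2\,r^N g\big(A,C_2t\psi(A)\big)\,\psi(A),\label{C}
\end{gather}
for all $t>0$, $\xi\in\partial\Omega$ and $0<r<r_1$, where $A=A(\xi,r)$. These conditions do not restrict the growth in $t$. In an NTA domain they hold for $\delta(x)^\alpha g_0(t)$ with $\alpha>-2$ and any $g_0$ satisfying \eqref{basic}; see Appendix A.

The second set is that of Ancona and Marcus \cite{AM}. The function $g(x,\cdot)$ is increasing and convex, and there is a constant $\bar a$ such that
\begin{equation}\label{V}
g(x,u(x))\le \bar a\,u(x)\dist(x,E)^{-2}\quad\text{in }\Omega
\end{equation}
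whenever $E\subset\partial\Omega$ is compact and $u$ is a positive solution vanishing continuously on $\partial\Omega\setminus E$.

\subsection{Moderate solutions, good and admissible measures}
By a \emph{measure} we mean a finite nonnegative Borel measure on the minimal Martin boundary of $\Omega$. In a uniform domain this boundary is $\partial\Omega$. If $\K_\zeta$ is the Martin kernel normalized at $x_0$, then $\nu\mapsto\K[\nu]=\int\K_\zeta\,d\nu(\zeta)$ is an order isomorphism onto the nonnegative harmonic functions.

A solution $u$ is \emph{moderate} if it has a harmonic majorant. Its least harmonic majorant $\K[\nu]$ then satisfies
\begin{equation}\label{int}
u+\G[g\circ u]=\K[\nu],
\end{equation}
and $\nu$ is called the \emph{trace} of $u$.

\begin{definition}
A measure $\nu$, or the function $\K[\nu]$, is \emph{good} if $\nu$ is the trace of a moderate solution. It is \emph{admissible} if $\int_\Omega (g\circ\K[\nu])\psi\,dx<\infty$. A Borel set is \emph{conditionally removable} if it carries no nonzero good measure.
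\end{definition}

Admissible measures are called $(g,\Delta)$-good in \cite{AM}, and they are good. For a compact subset of a Lipschitz boundary, our notion of removability is that of \cite[Definition 1.6]{AM}. The natural capacity is
\[
C_{g,\Delta}(E)=\sup\Big\{\tau(E):\int_\Omega(g\circ\K[\tau])\psi\,dx\le1\Big\}.
\]
It vanishes on $E$ exactly when every admissible measure does. A measure is \emph{diffuse} if it charges no set of capacity zero. We consider two properties of the pair $(\Omega,g)$.
\begin{itemize}
\item[(App)] Every good measure is the limit of an increasing sequence of admissible measures.
\item[(Cap)] A Borel set is conditionally removable if and only if its capacity is zero.
\end{itemize}
By Lemma \ref{soft} below, (Cap) amounts to saying that good measures are diffuse. Thus (App) implies (Cap).

\subsection{Main results}
For a Lipschitz domain and a convex $g$ satisfying \eqref{V}, Ancona and Marcus proved (Cap). They proved (App) under the further condition $\Delta_2$, that is $g(x,2t)\le Cg(x,t)$. See \cite[Theorems 1.7--1.9]{AM}. We obtain the following.

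\begin{theorem}\label{T1}
Assume one of the following.
\begin{itemize}
\item[(a)] $\Omega$ is uniform and $g$ is independent of $x$.
\item[(b)] $\Omega$ is NTA and $g$ satisfies \eqref{H} and \eqref{C}.
\item[(c)] $\Omega$ is Lipschitz, $g(x,\cdot)$ is increasing and convex, \eqref{V} holds, and
\begin{equation}\label{Psi}
\int_\Omega g(x,t\psi(x))\psi(x)\,dx<\infty\qquad\text{for all }t>0.
\end{equation}
\end{itemize}
Then for every good measure $\nu$ and every $\eps>0$ there is a compact $F\subset\partial\Omega$ such that $\nu(\partial\Omega\setminus F)<\eps$ and $\theta\mathbf 1_F\nu$ is admissible for all $\theta\in(0,1)$.
\end{theorem}

\begin{corollary}\label{Cor}
Under any of the assumptions (a), (b), (c):

(i) A measure is good if and only if it is the limit of an increasing sequence of admissible measures. The corresponding solutions then increase to the solution with the given trace.

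(ii) A Borel set $E\subset\partial\Omega$ is conditionally removable if and only if $C_{g,\Delta}(E)=0$.

(iii) If $g(x,\cdot)$ is convex and $\mu$ is diffuse, then $f\mu$ is admissible for some Borel $f:\partial\Omega\to(0,1]$. If $g$ also satisfies $\Delta_2$, the good measures are exactly the diffuse ones.
\end{corollary}

\noindent\emph{Remark.} Since $\K[\tau]\ge c\|\tau\|\psi$, condition \eqref{Psi} is necessary for (App) whenever there are good measures of arbitrarily large mass. By the same inequality and \cite[Theorem 5.1]{AM}, in the setting of (c) it follows from $\Delta_2$ unless $0$ is the only good measure. So case (c) contains the $\Delta_2$ statements of \cite{AM}.
\smallskip

One may hope that the hypothesis on $\Omega$ can be removed too. The next two theorems show that it cannot. The first identifies the convex nonlinearities for which simple connectivity is enough.

\begin{theorem}\label{T2}
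Let $g=g(t)$ be convex. The following are equivalent.

(i) {\rm(App)} holds in every bounded simply connected plane domain.

(ii) {\rm(Cap)} holds in every bounded simply connected plane domain.

(iii) Either $g(t)/t$ is bounded, or
\begin{equation}\label{index}
\liminf_{t\to\infty}\frac{g(\Lambda t)}{g(t)}>\Lambda^3\qquad\text{for some }\Lambda>1.
\end{equation}
In particular, for $g(t)=t^q$ with $q>1$, they hold if and only if $q>3$.
\end{theorem}

\begin{theorem}\label{T3}
Let $N\ge2$ and let $g=g(t)$ satisfy $\limsup_{t\to\infty}g(t)/t=\infty$. There are a bounded domain $\Omega\subset\mathbb R^N$ and a compact $F\subset\partial\Omega$ such that some nonzero moderate solution vanishes continuously on $\partial\Omega\setminus F$, while no positive admissible harmonic function does. Moreover {\rm(Cap)} fails in $\Omega$.
\end{theorem}

In the plane the growth condition in Theorem \ref{T3} is optimal. Indeed the Cranston--McConnell inequality $\G[H]\le C|\Omega|H$, valid for positive harmonic $H$ \cite{CM}, makes every measure admissible when $g(t)=O(t)$ at infinity.

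Theorem \ref{T2} also has consequences for smooth domains. A conformal map $\Phi$ of the unit disc turns $\Delta u=u^q$ into $\Delta u=|\Phi'|^2u^q$. By the Koebe and Keller--Osserman estimates, this absorption term satisfies \eqref{H}, and also \eqref{V} for $E=\partial\Omega$. Hence \eqref{C} cannot be omitted in (b), and in \cite{AM} it would not suffice to assume \eqref{V} only for $E=\partial\Omega$.

For powers in smooth domains, the capacity criterion is due to Le Gall \cite{LG}, Dynkin and Kuznetsov (see \cite{DK1}), and Marcus and V\'eron (see \cite{MV}). Good boundary measures for a general nondecreasing $g(t)$ in a smooth domain were studied by Brezis and Ponce \cite{BP}. For $g(t)=e^t-1$, V\'eron \cite[Section 3, open problem 2]{Ve} asked whether every good singular measure is an increasing limit of admissible ones. This function violates $\Delta_2$, so the question is not settled by \cite{AM}. Corollary \ref{Cor} answers it affirmatively.

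In arbitrary domains, with $g=t^q$ and $1<q\le2$, Dynkin and Kuznetsov gave sufficient conditions for solvability in terms of the Martin capacity, and necessary conditions in terms of a superdiffusion (see \cite{DK2}, and \cite{DK3} for the parabolic problem). Theorems \ref{T2} and \ref{T3} show that, for the elliptic problem, the capacity condition is not necessary. Solutions that are not moderate, which are the subject of \cite[Theorem 1.10]{AM}, are not considered here.

From \cite[Theorem 5.1]{AM} we take the idea of restricting the trace to a compact set on which a boundary limit is uniform. In cases (a) and (b) we apply it to the potential $\G[g\circ u]$, and no Schr\"odinger operator is needed. Case (c) relies, as \cite{AM} does, on results of Ancona \cite{An} and Marcus \cite{Ma}. The composition of root transforms in Section \ref{S5} is a device of Pommerenke \cite{Po}, also used in \cite{BS}.

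Sections \ref{S2} and \ref{S3} contain preliminary material. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S4}, \ref{S5} and \ref{S6} respectively.

\section{An existence criterion valid in every domain}\label{S2}

Let $H\ge0$ be harmonic and let $\{O_n\}$ be an exhaustion of $\Omega$ by smooth domains, with Green functions $\G_n$. Let $u_n$ solve \eqref{eq} in $O_n$ with $u_n=H$ on $\partial O_n$. Then
\[
0\le u_{n+1}\le u_n\le H,\qquad H-u_n=\G_n[g\circ u_n]\quad\text{in }O_n .
\]
The limit $u_H$ is the largest solution below $H$, and $H-u_H$ is superharmonic with Riesz measure $g\circ u_H$. If \eqref{int} holds with $\K[\nu]=H$, then
\[
H-u=\G[g\circ u]\le\G[g\circ u_H]\le H-u_H,
\]
so $u=u_H$. Thus $H$ is good if and only if $H-u_H$ is dominated by a potential.

Statements of the following kind are familiar in potential theory (compare \cite{EH,HB}). We include the proof.

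\begin{lemma}\label{soft}
(i) A nonnegative harmonic minorant of a good function is good.

(ii) If good functions $H_k$ increase to a harmonic function $H$, then $H$ is good and $u_{H_k}\uparrow u_H$.

(iii) Admissible functions are good.

(iv) Suppose that $P\ge0$ is superharmonic, $P(x_0)<H(x_0)$ and
\begin{equation}\label{off}
\int_{\{H>P\}}(g\circ H)\psi\,dx<\infty .
\end{equation}
Then $H$ dominates a nonzero good function.
\end{lemma}

\begin{proof}
If $H'\le H$ then $u_n'\le u_n$, so $H'-u_n'\le H-u_n$. This gives (i). Monotone convergence in \eqref{int} gives (ii).

Assume \eqref{off} for some superharmonic $P\ge0$. The bounded potential $\G_n[\mathbf 1_{\{H\le P\}}\,g\circ u_n]$ is at most $H$, hence at most $P$ on a set carrying its Riesz measure. By the domination principle it is at most $P$ in all of $O_n$. Therefore
\[
H-u_H\le P+\G[\mathbf 1_{\{H>P\}}\,g\circ H],
\]
and the last term is a potential. Taking $P=0$ gives (iii). In (iv), if $u_H=0$, the subharmonic function $H-P$ lies below a potential, so $H\le P$. This is false at $x_0$. Hence $u_H\neq0$, and its least harmonic majorant is the required function.
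\end{proof}

\section{Some known results on uniform domains and a Fatou type lemma}\label{S3}

In this section $\Omega$ is uniform. Two points $x,y$ with $|x-y|\le a\min(\delta(x),\delta(y))$ are joined by a Harnack chain whose length is bounded in terms of $a$. The boundary is porous, so for some $\alpha>0$ and all $\xi\in\partial\Omega$, $r<\operatorname{diam}\Omega$, $\beta\in(0,1)$,
\begin{equation}\label{por}
|\{y\in\Omega\cap B(\xi,r):\delta(y)<\beta r\}|\le C\beta^\alpha r^N .
\end{equation}

\begin{theorem}[Aikawa \cite{Ai}]\label{BHP}
There are $L\ge2$, $r_0>0$ and $C$ with the following property. Let $\xi\in\partial\Omega$, $r<r_0$ and $A=A(\xi,r)$. Let $v,v'$ be positive bounded harmonic functions in $\Omega\cap B(\xi,Lr)$ that tend to $0$ quasi-everywhere on $\partial\Omega\cap B(\xi,Lr)$. Then
\begin{equation}\label{bhp}
v(x)\le Cv(A),\qquad \frac{v(x)}{v'(x)}\le C\frac{v(A)}{v'(A)}\qquad(x\in\Omega\cap B(\xi,r)).
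\end{equation}
The Martin boundary of $\Omega$ is $\partial\Omega$, and all its points are minimal.
\end{theorem}

These estimates apply to $\K[\tau]$ away from the support of $\tau$. After decreasing $r_0$ they also apply to $\psi$, which is comparable to $\G(x_0,\cdot)$ near $\partial\Omega$. If $\Omega$ is NTA and $\omega$ is the harmonic measure of $x_0$, we have in addition \cite{JK}, for some $\alpha>0$,
\begin{equation}\label{JK}
\psi(x)\le C(\delta(x)/r)^\alpha\psi(A)\ \text{ in }\Omega\cap B(\xi,r),\qquad \omega(B(\xi,r))\asymp r^{N-2}\psi(A).
\end{equation}

For $x\in\overline\Omega$ put $m(x,r)=\sup_{\Omega\cap B(x,r)}\psi$. By \eqref{bhp} and Harnack's inequality, $m(x,2r)\le Cm(x,r)$. In a Lipschitz domain the Green function satisfies (see \cite{Bo,Ha})
\begin{equation}\label{green}
\Theta(x,y):=\frac{\G(x,y)}{\psi(x)\psi(y)}\asymp\frac{\gamma(x,y)}{m(x,|x-y|)^2}\asymp\frac{\gamma(x,y)}{m(y,|x-y|)^2}.
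\end{equation}
Here $\gamma(x,y)=|x-y|^{2-N}$ if $N\ge3$, and $\gamma(x,y)=\log(2+\delta(x)/|x-y|)$ if $N=2$. The estimate extends to $x=\zeta\in\partial\Omega$ with $\Theta(\zeta,y)=\K_\zeta(y)/\psi(y)$.

Under \eqref{basic} alone, solutions need not satisfy a Harnack inequality. We therefore use an averaged form of Fatou's theorem.

\begin{lemma}\label{fatou}
Let $H=\K[\nu]>0$ and let $p$ be a potential. Let $\bar p(x)$ be the mean of $p$ over $B_x=B(x,\delta(x)/4)$. For $\nu$-a.e.\ $\zeta$ and every $a>1$,
\[
\bar p(x)/H(x)\to0\qquad\text{as }x\to\zeta\text{ with }|x-\zeta|<a\delta(x).
\]
\end{lemma}

\begin{proof}
By the Fatou--Na\"\i m--Doob theorem \cite[Chapter 9]{AG}, $p/H$ has minimal fine limit $0$ at $\nu$-a.e.\ $\zeta$. Suppose that the conclusion fails at such a point along a sequence $x_n$. For $y\in B_x$ we have $B_x\subset B(y,\delta(x)/2)\subset\Omega$, so $p(y)\ge2^{-N}\bar p(x)$. Hence $p\ge cH$ on $\bigcup B_{x_n}$, and this union is minimally thin at $\zeta$. It follows that the reduced functions satisfy $R^{B_{x_n}}_{\K_\zeta}(x_0)\to0$.

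Now let $x=x_n$ with $n$ large, and let $x'\in\partial B_x$. Apply \eqref{bhp} to $\G(x_0,\cdot)$ and $\G(x,\cdot)$ at $\zeta$, with $r=|x-\zeta|/2L$. Together with Harnack chains this gives $\K_\zeta(x)\ge c\,\G(x,x')/\G(x_0,x)$. By the maximum principle,
\[
R^{B_x}_{\K_\zeta}(x_0)\ge c\,\K_\zeta(x)\,\G(x_0,x)/\G(x',x)\ge c'>0,
\]
a contradiction.
\end{proof}

\section{Approximation of good measures by admissible measures}\label{S4}

Let $\nu\ne0$ be good, $H=\K[\nu]$, $u=u_H$ and $p=H-u=\G[g\circ u]$. We may assume $\eps<\|\nu\|$. For compact $F\subset\partial\Omega$ we write $H_F=\K[\mathbf 1_F\nu]$ and $d_F=\dist(\cdot,F)$.

\begin{proof}[Proof of Theorem \ref{T1} in cases (a) and (b)]
Condition \eqref{H} holds in both cases. Apply Lemma \ref{fatou} and Egorov's theorem for each integer $a\ge2$. We get a compact $F$ with $\nu(\partial\Omega\setminus F)<\eps$ such that, for every $a$,
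\begin{equation}\label{unif}
\bar p(x)/H(x)\to0\quad\text{as }\delta(x)\to0\text{ in }T_a:=\{x\in\Omega:d_F(x)<a\delta(x)\}.
\end{equation}

\emph{Step 1. For all $a$ and all $\theta<1$,}
\begin{equation}\label{saw}
\int_{T_a}g(x,\theta H)\,\psi\,dx<\infty .
\end{equation}
Choose $\eta\le1/4$ so that $H\ge\frac{1+\theta}2H(x)$ on $B(x,\eta\delta(x))$ for all $x$. At each point of this ball where $u<\theta H(x)$ we have $p>\frac{1-\theta}2H(x)$. By \eqref{unif}, such points fill less than half of the ball if $x\in T_a$ and $\delta(x)$ is small. At the other points $y$, \eqref{H} gives $g(x,\theta H(x))\le C_1g(y,u(y))$. For such $x$ it follows that
\[
g(x,\theta H(x))\psi(x)\le C\delta(x)^{-N}\int_{B_x}(g\circ u)\psi\,dy .
\]
Since $(g\circ u)\psi$ is integrable, Fubini's theorem gives \eqref{saw}.

\emph{Step 2. Reduction to a local estimate.} Fix $\theta<1$. For $\xi\in\partial\Omega\setminus F$ put $R(\xi)=c_0d_F(\xi)$. Here $c_0\le1/2L$ is so small that $R(\xi)<r_0$, and also $R(\xi)<r_1$ in case (b). Let $\kappa\in(0,1/4]$ be a constant to be chosen.

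By Vitali's lemma there are points $\xi_j\in\partial\Omega\setminus F$ such that, with $R_j=R(\xi_j)$, the balls $B(\xi_j,\kappa R_j/10)$ are disjoint and the balls $B(\xi_j,\kappa R_j/2)$ cover $\partial\Omega\setminus F$. The balls $B(\xi_j,2R_j)$ have bounded overlap, because $R_j\asymp d_F$ on each of them. By considering a nearest boundary point, one sees that the sets $U_j=\Omega\cap B(\xi_j,\kappa R_j)$ cover $\Omega\setminus T_a$ when $a$ is large.

We shall find balls $D_j\subset\Omega\cap B(\xi_j,2R_j)$ on which $\delta\ge cR_j$, such that
\begin{equation}\label{loc}
\int_{U_j}g(x,\theta H_F)\psi\,dx\le C\int_{D_j}g(x,\theta'H_F)\psi\,dx,
\end{equation}
with $c$, $C$ and $\theta'<1$ independent of $j$. All the $D_j$ then lie in a single set $T_{a'}$. Since $H_F\le H$, summing \eqref{loc} and using \eqref{saw} proves the theorem. Below, $A_j=A(\xi_j,R_j)$.

\emph{Step 3. Proof of \eqref{loc} in case (a).} Take $\kappa=1/4$, and $\lambda>1$ with $\theta':=\lambda^2\theta<1$. For small $\beta>0$, let $S$ be the maximum of $H_F$ on the compact set $\{y\in\Omega:|y-\xi_j|\le R_j,\ \delta(y)\ge\beta R_j\}$. This set contains $A_j$, so $H_F\le CS$ on $\Omega\cap B(\xi_j,R_j)$ by \eqref{bhp}.

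Extended by $0$ and modified on a polar subset of $\partial\Omega$, the function $H_F$ is subharmonic in $B(\xi_j,R_j)$. For $x\in U_j$, the mean value inequality on $B(x,R_j/2)$ and \eqref{por} give
\[
H_F(x)\le(1+C\beta^\alpha)S .
\]
Fix $\beta$ so that $1+C\beta^\alpha\le\lambda$. By Harnack's inequality, $H_F\ge S/\lambda$ on a ball $D_j$ of radius $cR_j\le\beta R_j/2$ centred at a point where $S$ is attained. For $x\in U_j$ and $y\in D_j$ we obtain $g(\theta H_F(x))\le g(\theta'H_F(y))$ and $\psi(x)\le C\psi(A_j)\le C'\psi(y)$. This implies \eqref{loc}.

\emph{Step 4. Proof of \eqref{loc} in case (b).} By \eqref{bhp}, $H_F\le t\psi$ on $\Omega\cap B(\xi_j,R_j)$, where $t=CH_F(A_j)/\psi(A_j)$. Let $A=A(\xi_j,\kappa R_j)$ and $D_j=B(A_j,\delta(A_j)/2)$. By \eqref{JK} we can fix $\kappa$, independently of $j$, so that
\[
C_2t\psi(A)\le C\kappa^\alpha H_F(A_j)\le\tfrac12\inf_{D_j}H_F .
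\]
By \eqref{C}, the left side of \eqref{loc} is at most $CR_j^N\,g(A,\frac12\inf_{D_j}H_F)\,\psi(A)$. Using \eqref{H} and Harnack's inequality along chains from $A$ to the points of $D_j$, we get \eqref{loc} with $\theta'=1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} in case (c)]
Put $V=(g\circ u)/u\le\bar a\delta^{-2}$. By \cite[Propositions 3.9 and 3.10]{AM}, which come from \cite{An,Ma}, we have $\int_\Omega\K_\zeta V\psi\,dx<\infty$ for $\nu$-a.e.\ $\zeta$. Egorov's theorem gives a compact $F$ with $\nu(\partial\Omega\setminus F)<\eps$ and
\[
e(s):=\sup_{\zeta\in F}\int_{\{\delta<s\}}\K_\zeta V\psi\,dx\longrightarrow0\qquad(s\to0).
\]
Let $w\le u$ be the solution with trace $\mathbf 1_F\nu$, and $W=(g\circ w)/w$. By convexity and \eqref{V}, $W\le\min(V,\bar a\,d_F^{-2})$.

Let $x,y\in\Omega$, $\zeta\in F$ and $0<\eta<1/2$. Put $d=d_F(x)$ and take $\zeta'\in F$ with $|x-\zeta'|=d$. We claim that
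\begin{equation}\label{3G}
\frac{\G(x,y)\K_\zeta(y)}{\K_\zeta(x)}\le C_\eta\,\psi(y)\big(\K_\zeta(y)+\K_{\zeta'}(y)\big)+C\gamma(x,y)\mathbf 1_{\{|x-y|<\eta d\}} .
\end{equation}
The left side equals $\psi(y)^2\Theta(x,y)\Theta(\zeta,y)/\Theta(\zeta,x)$, which we estimate by \eqref{green}. If $|y-\zeta|\le|x-\zeta|/2$, then $\Theta(x,y)\le C\Theta(\zeta,x)$ and \eqref{3G} holds. Otherwise $\Theta(\zeta,y)\le C\Theta(\zeta,x)$, and it remains to bound $\psi(y)^2\Theta(x,y)$. This is always at most $C\gamma(x,y)$. If $|x-y|\ge\eta d$, then $|y-\zeta'|\le(1+1/\eta)|x-y|$, and so $\Theta(x,y)\le C_\eta\Theta(\zeta',y)$. The claim follows.

Multiply \eqref{3G} by $W(y)\mathbf 1_{\{\delta(y)<s\}}$ and integrate. Since $W\le4\bar a/d^2$ on $B(x,\eta d)$, we get
\[
\G[\mathbf 1_{\{\delta<s\}}W\K_\zeta]\le\big(2C_\eta e(s)+C\bar a\eta\big)\K_\zeta .
\]
Given $\theta<1$, choose $\eta$ and then $s$ so that the factor on the right is at most $b:=(1-\theta)/2$. The function $\mathbf 1_{\{\delta\ge s\}}WH_F$ is bounded and has compact support. Hence
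\[
H_F-w=\G[Ww]\le\G[WH_F]\le bH_F+C\psi .
\]
At each point, then, either $\theta H_F\le w$ or $H_F\le C\psi/b$. So $g(x,\theta H_F)\le g(x,w)+g(x,C\psi/b)$, and \eqref{Psi} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
For a good $\nu$, let $F_k$ be given by Theorem \ref{T1} with $\eps=2^{-k}$, and put $E_n=\bigcap_{k\ge n}F_k$. The admissible measures $(1-1/n)\mathbf 1_{E_n}\nu$ increase to $\nu$. With Lemma \ref{soft} this gives (i) and (ii).

For (iii), the set $\mathcal K=\{\tau:\int(g\circ\K[\tau])\psi\le1\}$ is convex and weakly closed, and it contains the minorants of its elements. By \cite[Theorem 2.1]{AM}, a diffuse $\mu$ is then the limit of an increasing sequence $n\tau_n$ with $\tau_n\in\mathcal K$. The measure $\sum2^{-n}\tau_n\le\mu$ belongs to $\mathcal K$ and is equivalent to $\mu$. Under $\Delta_2$ each $n\tau_n$ is admissible, so $\mu$ is good.
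\end{proof}

\section{Simply connected plane domains}\label{S5}

Here $g=g(t)$ is convex, so $h(t)=g(t)/t$ is nondecreasing. A conformal map $\Phi:\D\to\Omega$ with $\Phi(0)=x_0$ transforms \eqref{eq} into $\Delta u=|\Phi'|^2g(u)$, and it preserves good and admissible functions. We therefore work in the unit disc $\D$, where $\delta(z)=1-|z|\asymp\psi(z)$ and $\K$ is the Poisson integral. The classical theorems on univalent functions that we use are in \cite{Po}. The implication (i)$\Rightarrow$(ii) of Theorem \ref{T2} has already been noted.

\subsection{Proof that (iii) implies (i)}
If $h$ is bounded, every measure is admissible, since $\delta\K[\nu]\le2\|\nu\|$ and $\Phi'\in L^2(\D)$.

If \eqref{index} holds, there are $p>3$ and $t_0$ with $g(\Lambda t)\ge\Lambda^pg(t)>0$ for $t\ge t_0$. Let $\tilde g=g$ on $[t_0,\infty)$ and $\tilde g(t)=g(t_0)(t/t_0)^p$ on $[0,t_0]$. Then $\tilde g(st)\le Cs^p\tilde g(t)$ for $0<s\le1$ and $t>0$. As $|g-\tilde g|\le g(t_0)$, the two functions have the same admissible measures. If $u$ solves the equation for $g$, then $(u-g(t_0)\G[|\Phi'|^2])_+$ is a subsolution for $\tilde g$. So a measure that is good for $g$ is good for $\tilde g$.

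It remains to check that $|\Phi'|^2\tilde g$ satisfies the hypotheses of Theorem \ref{T1}(b). Condition \eqref{H} follows from the distortion theorem. For \eqref{C} it suffices to show, with $A=A(\xi,r)$, that
\begin{equation}\label{koebe}
\int_{\D\cap B(\xi,r)}|\Phi'|^2(\delta/r)^{p+1}\le Cr^2|\Phi'(A)|^2 .
\end{equation}
If $z\in B(\xi,r)$ and $\delta(z)\ge sr$, the pseudo-hyperbolic distance from $z$ to $A$ is at most $1-cs$. The growth theorem gives $|\Phi(z)-\Phi(A)|\le Cs^{-2}r|\Phi'(A)|$. The integral of $|\Phi'|^2$ over the set of such $z$ is the area of its image, so it is at most $Cs^{-4}r^2|\Phi'(A)|^2$. Since $p+1>4$, summation over $s=2^{-k}$ gives \eqref{koebe}. \qed

\subsection{Two lemmas} In the rest of this section (iii) fails. Thus $h(t)\to\infty$, and \eqref{index} is false.

\begin{lemma}\label{seq}
For all $M,M'>1$ there is $\eps\in(0,1/4)$ such that
\[
\int_\eps^{1/2}g(st/M)\,s^{-4}\,ds\ge M'g(Mt)
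\]
for arbitrarily large integers $t$.
\end{lemma}

\begin{proof}
We may assume $M=2^j$. Put $a_k=8^{-k}g(2^k)$. Suppose that the assertion fails. Take $t=2^{k-j}$ and split the integral dyadically. We find a constant $L$ such that, with $j_0=2j+2$, for every $\ell$
\[
\sum_{i=j_0}^{\ell}a_{k-i}\le La_k\qquad\text{for all large }k.
\]
Applied at $k-i$, this gives $a_{k-\ell}\le La_{k-i}$ for $j_0\le i\le\ell-j_0$. Summing over these $i$, we get $(\ell-2j_0)a_{k-\ell}\le L^2a_k$ for large $k$. Fix $\ell\ge2j_0+16L^2$ and put $\Lambda=2^{\ell+1}$. For large $k$ and $2^{k-1}\le t\le2^k$,
\[
g(\Lambda t)\ge g(2^{k+\ell})\ge16\cdot8^\ell g(2^k)\ge2\Lambda^3g(t).
\]
So \eqref{index} holds, a contradiction.
\end{proof}

For an integer $t\ge2$ let $I_t=\{e^{i\vartheta}:0\le\vartheta\le2\pi/t\}$, and let $v_t$ be the harmonic extension of $t\mathbf 1_{I_t}$. Then $v_t(0)=1$ and $v_t\le\min(t,2/\delta)$. Let $\mathcal U$ be the class of functions $\varphi$, univalent near $\overline\D$, with $\varphi(\D)\subset\D$, $\varphi(0)=0$ and $\varphi'(0)\ge1/8$.

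\begin{lemma}\label{cell}
Let $M>1$. For arbitrarily large numbers $E$ there are an integer $t\ge2$, a map $\varphi\in\mathcal U$ and a compact $Q\subset\D\cap B(1,1/t)$ such that
\begin{equation}\label{cellineq}
\int_{\D\setminus B(1,\frac1{Mt})}g(Mv_t)\,\delta\,|\varphi'|^2<E,\qquad
\int_Qg(t^2\delta/M)\,\delta\,|\varphi'|^2>ME .
\end{equation}
\end{lemma}

\begin{proof}
Take $\eps$ from Lemma \ref{seq}, applied to $2M$ and $M'=200M^5$. The function $k(z)=(z+\eps)^{-2}$ maps the right half-plane $\Pi$ conformally onto a cardioid $U\subset B(0,\eps^{-2})$, with cusp at $0$. Let $L=2\eps^{-2}$ and, for $0<w\le1$,
\[
D_w=B(-L,L/2)\cup\{x:\dist(x,[-L,0])<w\}\cup U .
\]
The union of the last two sets is star-shaped about $0$ and meets the first in a convex set. So $D_w$ is simply connected. Let $\chi:D_w\to\D$ be conformal with $\chi(-L)=0$ and $\chi'(-L)>0$. By symmetry, $\chi$ is real and increasing on $D_w\cap\mathbb R$. Define $t=t(w)>1$ by $\chi(k(1))=1-1/t$.

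The map $\kappa_w=(2t-1)(1-\chi)/(1+\chi)$ sends $D_w$ onto $\Pi$. At $k(1)$ it has the value $1$ and a negative derivative. As $w\to0$, Carath\'eodory's kernel theorem gives $\kappa_w^{-1}\to k$ on $\Pi$ and $\kappa_w\to k^{-1}$ on $U$, locally uniformly. Since $\kappa_w^{-1}(2t-1)=-L\notin\overline U$, we have $t\to\infty$. Hence
\begin{equation}\label{conv}
t(1-\chi)\to k^{-1}\quad\text{locally uniformly in }U.
\end{equation}
By the same theorem $t(w)$ is continuous. We may thus let $w\to0$ in such a way that $t$ runs through integers provided by Lemma \ref{seq}.

Put $\varphi=(\chi^{-1}+L)/2L$. It maps $\D$ into $\D$ and fixes $0$, and $\varphi'(0)\ge1/4$ by Schwarz's lemma. Define $E$ by $4L^2E=8M^4g(Mt)/t$. Then $E\to\infty$.

The first integral in \eqref{cellineq}, multiplied by $4L^2$, equals
\[
\int_{\{x\in D_w:\ t|1-\chi(x)|\ge1/M\}}\big(g(Mv_t)\delta\big)\circ\chi\,dx .
\]
The integrand is at most $2Mh(Mv_t\circ\chi)\le2g(Mt)/t$. Divide it by $g(Mt)/t$. On $B(-L,L/2)$ the quotient tends to $0$, since $v_t\circ\chi$ is locally bounded there by Harnack's inequality, while $h(Mt)\to\infty$. The area of the channel tends to $0$. By \eqref{conv}, each point of $U$ with $|x|>M^2$ eventually lies outside the domain of integration. So the integral is at most $(2\pi M^4+o(1))g(Mt)/t$, which gives the first inequality.

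Let $S=\{\eps\le|z|\le1/2,\ |\arg z|\le\pi/4\}$ and $Q=\chi(k(S))$. By \eqref{conv}, for large $t$ we have $Q\subset B(1,1/t)$ and $t\,\delta(\chi(k(z)))\ge|z|/2$ on $S$. Also $|k'(z)|^2\ge|z|^{-6}/16$ on $S$. So the second integral in \eqref{cellineq}, multiplied by $4L^2$, is at least
\[
\frac{\pi}{64t}\int_\eps^{1/2}g(st/2M)s^{-4}ds\ge\frac{\pi M'}{64t}\,g(Mt)>4L^2ME .
\]

Finally replace $\varphi$ by $\varphi(r\,\cdot)$ with $r<1$ close to $1$, which belongs to $\mathcal U$. The strict inequalities persist, because the weights are bounded and the derivatives converge in $L^2(\D)$.
\end{proof}

\subsection{Proof that (ii) implies (iii)}
We construct a bounded univalent $\Phi$ for which (Cap) fails.

For $\varphi\in\mathcal U$ and an integer $m$, let $\varphi^{[m]}(z)=z(\varphi(z^m)/z^m)^{1/m}$. This root transform is univalent near $\overline\D$ and maps $\D$ into itself. By the growth theorem and Schwarz's lemma, $1/32\le|\varphi(z)/z|\le1$. Therefore
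\begin{equation}\label{root}
|\varphi'(z^m)|\le|(\varphi^{[m]})'(z)|\le32|\varphi'(z^m)| .
\end{equation}
On $\{|z|^m\le1/2\}$ we also get $|(\varphi^{[m]})'|\le64$ and $|\varphi^{[m]}(z)-z|\le C/m$, uniformly for $\varphi\in\mathcal U$.

\emph{The map.} Start with $\Phi_0(z)=z$ and $m_0=t_0=1$, and write $T_n=t_0\cdots t_n$. At step $n\ge1$, take $\beta_n$ with $\beta_n^{-1}\le|\Phi_{n-1}'|^2\le\beta_n$ on $\overline\D$, and put
\[
M_n=2^{n+2}n\,\beta_n^2\,C_0T_{n-1}.
\]
Here $C_0\ge1$ is the absolute constant in \eqref{Hb} below. Apply Lemma \ref{cell} with $M=M_n$ to obtain $E_n,t_n,\varphi_n,Q_n$. If $E_n$ is large, there is a multiple $m_n$ of $m_{n-1}t_{n-1}$ with
\begin{equation}\label{mn}
2^{-n-2}\le\beta_nE_n/m_n^2\le2^{-n}.
\end{equation}
Set
\[
\Phi_n=\Phi_{n-1}\circ\varphi_n^{[m_n]},\qquad \D_n=\{|z|^{m_n}\le1/2\},\qquad Q_n^*=\{z:z^{m_n}\in Q_n\}.
\]
By increasing $E_n$ we can make $m_n$ as large as we wish. We can therefore require that $|\Phi_n'|\le128|\Phi_{n-1}'|$ on $\D_n$. We can also require that $|\Phi_n-\Phi_{n-1}|$ and $\big|\log|\Phi_n'/\Phi_{n-1}'|\big|$ be at most $2^{-n}$ on the compact set $\bigcup_{1\le j<n}(\D_j\cup Q_j^*)$. Then $\Phi_n$ converges locally uniformly to a univalent $\Phi:\D\to\D$, and
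\begin{equation}\label{Phi}
|\Phi'|\le C|\Phi_n'|\ \text{ on }\D_{n+1},\qquad|\Phi'|\ge c|\Phi_n'|\ \text{ on }Q_n^*,
\end{equation}
with absolute constants.

\emph{The measure.} Let $\nu_n$ have density $\prod_{1\le j\le n}t_j\mathbf 1_{I_{t_j}}(\zeta^{m_j})$ with respect to normalized arc length. The roots of unity of order $m_{n+1}$ cut the circle into arcs. On each of them this density is constant, and the next factor has mean $1$. So all the $\nu_j$ with $j\ge n$ give the same mass to each such arc. Hence $\nu_n$ converges weakly to a probability measure $\nu$ on
\[
F=\{\zeta\in\partial\D:\zeta^{m_n}\in I_{t_n}\text{ for all }n\ge1\}.
\]
For $z\in\D_{n+1}$ the Poisson kernel varies by at most an absolute factor $C_0$ on each of these arcs. Thus $H=\K[\nu]$ satisfies
\begin{equation}\label{Hb}
H(z)\le C_0\K[\nu_n](z)\le C_0T_{n-1}v_{t_n}(z^{m_n})\le C_0T_n\qquad(z\in\D_{n+1}).
\end{equation}

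\emph{The set $F$ carries a nonzero good measure.} Put $s_n=1/(M_nt_n)$ and
\[
P(z)=\sum_{n\ge1}2C_0T_n\operatorname{Re}\frac{s_n}{1+s_n-z^{m_n}} .
\]
This is a positive harmonic function, and $P(0)\le\sum2C_0T_{n-1}/M_n\le1/2$. If $z\in\D_{n+1}$ and $|z^{m_n}-1|<s_n$, then $P(z)\ge C_0T_n\ge H(z)$.

On $\D_{n+1}\setminus\D_n$ make the $m_n$-to-one substitution $y=z^{m_n}$. Its Jacobian is at least $m_n^2/4$, and $\delta(z)\le2\delta(y)/m_n$. By \eqref{root}--\eqref{Hb} and the first inequality in \eqref{cellineq},
\[
\int_{\{H>P\}\cap(\D_{n+1}\setminus\D_n)}g(H)\,\delta\,|\Phi'|^2\le C\beta_nE_n/m_n^2\le C2^{-n}.
\]
Lemma \ref{soft}(iv) now provides a nonzero good measure below $\nu$.

\emph{The set $F$ has capacity zero.} Let $\tau\neq0$ be a measure on $F$. Its image $\tau_n$ under $\zeta\mapsto\zeta^{m_n}$ is carried by $I_{t_n}$. For $y\in Q_n$ and $n$ large,
\[
\frac1{m_n}\sum_{z^{m_n}=y}\K[\tau](z)=\K[\tau_n](y)\ge\frac{\|\tau\|\,t_n^2\delta(y)}{64}\ge\frac{t_n^2\delta(y)}{M_n}.
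\]
The substitution $y=z^{m_n}$ has Jacobian at most $m_n^2$, and $\delta(z)\ge\delta(y)/m_n$. By Jensen's inequality, \eqref{root}--\eqref{Phi} and the second inequality in \eqref{cellineq},
\[
\int_{Q_n^*}g(\K[\tau])\,\delta\,|\Phi'|^2\ge\frac{c\,M_nE_n}{\beta_nm_n^2}\ge cn .
\]
So $\tau$ is not admissible. Hence (Cap) fails in $\Phi(\D)$, and Theorem \ref{T2} is proved. \qed

\section{A counterexample for every superlinear absorption}\label{S6}

The domain in Theorem \ref{T3} consists of nested spherical rooms. Each has a small door and many tiny windows, with a smaller room just behind every window. A harmonic function with singularities on the limit set must be large in the middle of some room of each generation, and this makes it non-admissible. However, the middle of a room has so little influence at $x_0$ that Lemma \ref{soft}(iv) applies.

\subsection{The domain}
For a closed ball $B$ with centre $a_B$, let $kB$ be the concentric closed ball with $k$ times the radius. When discussing a single $B$, we translate and dilate so that $B$ is the unit ball.

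Let $0<\rho\le\lambda\le\lambda_0$ and $0<100\eps<\eta<1/10$, where $\lambda_0=\lambda_0(N)$ is small. Let $\xi_0$ be the south pole of $\partial B$. Let $\xi_1,\dots,\xi_J$ be a maximal $100\eps$-separated subset of the upper hemisphere, so that $J\asymp\eps^{1-N}$. The \emph{door}, the \emph{windows} and the \emph{children} of $B$ are, for $1\le i\le J$,
\begin{gather*}
W_0=\partial B\cap B(\xi_0,\rho),\qquad W_i=\partial B\cap B(\xi_i,\lambda\eps),\\
B_i=\overline B((1-10\eps)\xi_i,\eps).
\end{gather*}
The \emph{wall} of $B$ is $\partial B\setminus\bigcup_{i\ge0}W_i$.

Let $\B_1=\{\overline B(0,1)\}$. Let $\B_{n+1}$ consist of the children of the balls of $\B_n$, formed with parameters $\lambda_n,\rho_n,\eta_n,\eps_n$ that will be chosen in \S\ref{choice}. Put
\[
Z_n=\bigcup_{B\in\B_n}2B,\qquad F=\bigcap_nZ_n,\qquad\Omega=B(0,6)\setminus(F\cup\text{all walls}),
\]
and take $|x_0|=5$. Then $\Omega$ is a domain, and every point of $\partial\Omega\setminus F$ is regular. The balls $4B$, $B\in\B_n$, are disjoint, and $4B\setminus B\subset\Omega$. The domain $\Omega_n=\Omega\setminus\bigcup_{B\in\B_n}B$ depends only on the parameters of index less than $n$.

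In this section $c,C,\alpha$ denote positive constants depending only on $N$. The constants $c_n,C_n$ may also depend on $n$ and on the parameters of index less than $n$. We omit the index of the parameters when $B\in\B_n$ is fixed.

Let $\mathcal H$ be the set of positive harmonic functions in $\Omega$ that vanish continuously on $\partial\Omega\setminus F$. Let $\omega_n$ be the harmonic measure of $x_0$ in the domain $\Omega\setminus Z_n$. Every positive harmonic $H$ satisfies $\int_{\partial Z_n}H\,d\omega_n\le H(x_0)$, with equality for all $n$ exactly when $H\in\mathcal H$. So the set $\widetilde F$ of minimal points $\zeta$ with $\K_\zeta\in\mathcal H$ is Borel, and for $\tau\ne0$,
\begin{equation}\label{Ft}
\K[\tau]\in\mathcal H\iff\tau\text{ is carried by }\widetilde F .
\end{equation}

Fix $B\in\B_n$. Put $(s,b)=(\eps,\lambda\eps)$ if $i\ge1$, and $(s,b)=(1/4,\rho)$ if $i=0$. Let $z_i^\pm=(1\pm s)\xi_i$.

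\begin{lemma}\label{hole}
(i) If $H\in\mathcal H$, then $\sup_{W_i}H\le C\,(b/s)\,(H(z_i^+)+H(z_i^-))$.

(ii) If $v$ is positive and harmonic in $(\Omega\cap\operatorname{int}4B)\setminus Z_{n+1}$, then
\[
v(\tfrac12\xi_0)\ge c\rho^Nv(z_0^+),\qquad v(\tfrac32\xi_i)\ge c\lambda^N\eps^{N-1}v(z_i^-)\quad(i\ge1).
\]
\end{lemma}

\begin{proof}
(i) Let $m=H(z_i^+)+H(z_i^-)$ and $S=\sup_{W_i}H$. The Carleson and Harnack inequalities, on each side of $\partial B$, give $H\le Cm$ on $\partial B(\xi_i,s)$. The sphere $\partial B$ cuts $B(\xi_i,s)$ into two parts, and in each of them the maximum principle gives
\[
H(x)\le Cm\,|x-\xi_i|/s+CS\,(b/|x-\xi_i|)^{N-1}.
\]
Fix $L=L(N)>1$ with $CL^{1-N}\le1/2$. We have $Lb<s$ because $\lambda_0$ is small. Extended by $0$, the function $H$ is subharmonic in $B(\xi_i,s)$. So $S$ is at most its maximum on $\{|x-\xi_i|=Lb\}$, whence $S\le CLmb/s+S/2$.

(ii) Let $z=z_0^+$ or $z=z_i^-$, respectively. Harnack's inequality in $B(z,s)$ and then in $B(\xi_i,b)$ gives $v\ge c(b/s)v(z)$ on $B(\xi_i,b/2)$. Now take the mean of $v$ over the sphere of radius $1/2$ that is tangent to $\partial B$ at $\xi_i$, on the side opposite to $z$.
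\end{proof}

\subsection{A lower bound for all functions in $\mathcal H$}
Let $H\in\mathcal H$ with $H(x_0)=1$. On each $\partial B$, $B\in\B_n$, the harmonic measure of $x_0$ in $\Omega_n$ is at most $C$ times the normalized surface measure. By Lemma \ref{hole}(i), and since $\rho\le\lambda$,
\[
1\le C\lambda^N\sum_{B\in\B_n}\sum_\pm\Big(H(z_0^\pm)+\eps^{N-1}\sum_{i\ge1}H(z_i^\pm)\Big).
\]
By Harnack's inequality, the bracket with the sign $-$ is at most $C$ times the mean of $H$ on $\{|x|=1-20\eps\}$. This mean equals $H(a_B)$.

For the sign $+$, note that the spherical mean of $H$ is a positive radial harmonic function in $\{1<|x|<4\}$. Its value at radius $1+\eps$ is thus at most $C$ times its value at radius $2$. By Harnack's inequality in $\Omega_n$, the bracket is at most $C_n$. Altogether,
\[
1\le C_n\lambda_n^N\big(1+\max_{B\in\B_n}H(a_B)\big).
\]
If $\lambda_n$ is so small that $C_n\lambda_n^N\le1/2$, it follows that $H\ge c_n\lambda_n^{-N}$ on $\frac12B$ for some $B\in\B_n$. Lemma \ref{hole}(ii), applied to $\G(x_0,\cdot)$, gives $\psi\ge c_n\rho_n^N$ on $\frac12B$. Therefore
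\begin{equation}\label{low}
\int_\Omega g(H/n)\,\psi\,dx\ge c_n\rho_n^N\,g(c_n\lambda_n^{-N}/n).
\end{equation}

\subsection{Upper bounds for one function in $\mathcal H$}
Let $e_B(x)$ be the probability that Brownian motion from $x$ hits $2B$ before leaving $\Omega$. We record three estimates for $B\in\B_n$.

First, from any point of $\partial(2B)$ the path hits the wall of $B$ before leaving $4B$ with probability at least $c$. So the number of balls $2B$, $B\in\B_n$, visited before the exit from $\Omega$ has a geometric tail, and
\begin{equation}\label{e1}
\sum_{B\in\B_n}e_B\le C\quad\text{in }\Omega\setminus Z_n .
\end{equation}
Second, let $B'\subset B$ belong to a later generation. The strong Markov property and Harnack's inequality in $4B\setminus B$ give
\begin{equation}\label{e2}
e_{B'}(x)\asymp e_B(x)\,e_{B'}(y)\qquad(x\in\Omega\setminus2B,\ y\in\partial(2B)),
\end{equation}
with constants depending only on $N$. Third, for a child $B_i$ we have $e_{B_i}(z_i^-)\ge c$. By Lemma \ref{hole}(ii) and \eqref{e2}, $e_{B_i}(x_0)\ge c\lambda^N\eps^{N-1}e_B(x_0)$. Thus the numbers $q_n=\#\B_n\cdot\min_{B\in\B_n}e_B(x_0)$ satisfy $q_{n+1}\ge c\lambda_n^Nq_n$.

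Put $H_k=(\#\B_k)^{-1}\sum_{B\in\B_k}e_B/e_B(x_0)$. All balls of $\B_{n+1}$ have the same number of descendants in $\B_k$. So \eqref{e2} gives, for $k>n$,
\[
H_k\le Cq_{n+1}^{-1}\sum_{B\in\B_{n+1}}e_B\quad\text{in }\Omega\setminus Z_{n+1}.
\]
A subsequence of $\{H_k\}$ therefore converges to some $H\in\mathcal H$ with $H(x_0)=1$. By \eqref{e1} there is $C_*=C_*(N)$ such that, for $n\ge0$,
\begin{equation}\label{Mn}
H\le M_n:=C_*^{\,n+1}(\lambda_1\cdots\lambda_n)^{-N}\quad\text{in }\Omega\setminus Z_{n+1}.
\end{equation}
The essential point is that $M_n$ does not depend on $\eta_n$ or $\eps_n$. For $B\in\B_n$, Lemma \ref{hole}(i) now gives
\begin{equation}\label{W}
H\le C\rho M_n\ \text{ on }W_0,\qquad H\le C\lambda M_n\ \text{ on }W_i\quad(i\ge1).
\end{equation}

Let $E_B=W_0\cup(1-\eta)B$, and let $P_B$ be the reduced function of $H$ on $E_B$. Thus $P_B(x)$ is the expected value of $H$ at the first entrance in $E_B$, paths that leave $\Omega$ earlier contributing $0$. The function $P_B$ is superharmonic, and $P_B=H\le M_n$ on $E_B$. We claim that
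\begin{gather}
P_B(x_0)\le C\big(\rho^N+(\eps/\eta)^\alpha\big)M_n,\label{P1}\\
H\le C_{**}M_{n-1}+P_B\quad\text{on }\{1+\eta\le|x|\le2\},\label{P2}
\end{gather}
where $C_{**}=C_{**}(N)\ge1$.

A path from $x_0$ that reaches $E_B$ within $\Omega$ first meets $\partial B$ in the door or in a window. The first event has probability at most $C\rho^{N-1}$, so by \eqref{W} it contributes at most $C\rho^NM_n$. In the second, the path must travel from some $W_i$ to $\partial B(\xi_i,\eta)$ without touching the wall. For every $r\in[\eps,\eta]$ the wall fills a fixed proportion of $\partial B\cap B(\xi_i,r)$. The path is therefore stopped with probability at least $c$ at each dyadic scale, and it survives with probability at most $C(\eps/\eta)^\alpha$. This proves \eqref{P1}.

For \eqref{P2}, represent $H$ by its boundary values in the shell $\{1<|x|<2\}$. The outer sphere contributes at most $M_{n-1}$, and the door at most $P_B$. For $|x|\ge1+\eta$, the exterior Poisson kernel of $B$ varies by a bounded factor on each of the disjoint caps $\partial B\cap B(\xi_i,\eps)$. So the windows have total harmonic measure at most $C\lambda^{N-1}$. By \eqref{W} they contribute at most $C\lambda^NM_n=CC_*M_{n-1}$. This proves \eqref{P2}.

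\subsection{Proof of Theorem \ref{T3}}\label{choice}
Let $L_0=B(0,6)$. For $n\ge1$ let $L_n$ be the union of the shells $(1+\eta_n)B\setminus(1-\eta_n)B$ over $B\in\B_n$. Then $Z_{n+1}\subset L_n$. Given the parameters of index less than $n$, we make four choices, in this order.

(1) Fix the ratio $\rho_n/\lambda_n\le1$ so small that $\#\B_n\cdot C\rho_n^NM_n\le2^{-n-3}$, with $C$ as in \eqref{P1}. This is possible because $\rho_n^NM_n=C_*(\rho_n/\lambda_n)^NM_{n-1}$.

(2) Choose $\lambda_n$ small enough for \eqref{low} to hold, and such that its right side is at least $n$. This is possible because $\limsup_{t\to\infty} g(t)/t=\infty$.

(3) Choose $\eta_n$ so that $g(2C_{**}M_n)\,|L_n|\le2^{-n}$.

(4) Choose $\eps_n<\eta_n/100$ so that $\#\B_n\cdot C(\eps_n/\eta_n)^\alpha M_n\le2^{-n-3}$.

If $H'\in\mathcal H$, apply \eqref{low} to $H'/H'(x_0)$. By (2), $\int g(H')\psi\ge n$ for all $n\ge1/H'(x_0)$. So no function in $\mathcal H$ is admissible, and $C_{g,\Delta}(\widetilde F)=0$ by \eqref{Ft}.

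Now let $H$ be the function in \eqref{Mn}, and put $P=2\sum_n\sum_{B\in\B_n}P_B$. By \eqref{P1}, (1) and (4), $P$ is superharmonic and $P(x_0)\le1/2$. Suppose that $x\in\Omega\cap Z_n\setminus Z_{n+1}$ and $H(x)>P(x)$. Then $x$ lies in no set $E_B$. If $x\in L_n$, then $H(x)\le M_n$. Otherwise \eqref{P2} applies and gives $H(x)\le2C_{**}M_{n-1}$, and we have $x\in Z_n\subset L_{n-1}$. Also $H\le M_0$ outside $Z_1$. By (3),
\[
\int_{\{H>P\}}g(H)\psi\,dx\le2\sum_{n\ge0}g(2C_{**}M_n)\,|L_n|<\infty .
\]
By Lemma \ref{soft}(iv), $H$ dominates a nonzero good function, which necessarily belongs to $\mathcal H$. The corresponding moderate solution vanishes continuously on $\partial\Omega\setminus F$, and by \eqref{Ft} its trace is carried by $\widetilde F$. \qed

\appendix
\section{Absorption terms satisfying the Carleson condition}

\begin{proposition}
Let $\Omega$ be NTA and $0\le\beta<2$. Suppose that, for all $\xi\in\partial\Omega$, all small $r$ and all $t>0$,
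\begin{equation}\label{qi}
g(x,t)\le C\,(r/\delta(x))^\beta\,g(A(\xi,r),Ct)\qquad(x\in\Omega\cap B(\xi,r)).
\end{equation}
Then \eqref{C} holds.
\end{proposition}

\begin{proof}
Let $A=A(\xi,r)$. Since $\psi\le C\psi(A)$ in $\Omega\cap B(\xi,r)$, it suffices to prove
\[
\int_{\Omega\cap B(\xi,r)}(r/\delta)^\beta\psi\,dx\le Cr^N\psi(A).
\]
For $s\le r$, cover $\partial\Omega\cap B(\xi,2r)$ by balls $B(\xi_j,s)$ centred in this set and having bounded overlap. The doubled balls cover $\Omega\cap B(\xi,r)\cap\{\delta<s\}$. By \eqref{bhp} and \eqref{JK}, $\psi\le Cs^{2-N}\omega(B(\xi_j,s))$ on $\Omega\cap B(\xi_j,2s)$. Hence
\[
\int_{\Omega\cap B(\xi,r)\cap\{\delta<s\}}\psi\,dx\le Cs^2\omega(B(\xi,3r))\le Cs^2r^{N-2}\psi(A).
\]
Summation over $s=2^{-k}r$ completes the proof.
\end{proof}

\noindent\emph{Example 1.} Let $g_0$ be continuous and nondecreasing, with $g_0(0)=0$. Then $\delta(x)^\alpha\psi(x)^\sigma g_0(t)$ satisfies \eqref{H} and \eqref{qi} for all $\alpha>-2$ and $\sigma\ge0$.

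\smallskip
\noindent\emph{Example 2.} Suppose that $g$ satisfies \eqref{H} and is quasi inwardly increasing in the sense of \cite[Appendix A]{AM}. This means that, for $x$ near $\partial\Omega$, small $r$ and $t>0$, one has $g(x,t)\le Cg(x',Ct)$ at some $x'\in\Omega$ with $|x'-x|=r$ and $\delta(x')\ge cr$. A Harnack chain from $x'$ to $A(\xi,r)$ gives \eqref{qi} with $\beta=0$. So Theorem \ref{T1} applies to these terms, without convexity and without the Keller--Osserman type condition imposed on them in \cite{AM}.

\end{document}
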